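# No arbitrage without semimartingales, by completing a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coviello, Di Girolami and Russo showed that a price with full support and non-degenerate, path-dependent quadratic variation admits no arbitrage among strategies of polynomial growth whose gain is a continuous function of the path. We give a short proof that uses only Itô's formula and the basic $L^2$ theory of the Itô integral. It needs no support theorem, Girsanov transformation or time change, and no theorem about forward integrals. It also gives an explicit inequality between gains and losses.

## 1. The theorem

We use the setting of [4, §4.5.2], where prices are discounted. Statement numbers refer to the arXiv version of [4].

Fix $s_0>0$. Let $\mathcal C$ be the space of continuous paths $\eta:[0,1]\to(0,\infty)$ with $\eta(0)=s_0$, with the topology of the supremum norm $\|\cdot\|$. Paths are extended by constants outside $[0,1]$. The history of a process $X$ at time $t$ is $X_t(\cdot)=(X_{t+u})_{-1\le u\le0}$.

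The quadratic variation and the forward integral are
$$
[X]_t=\lim_{\varepsilon\downarrow0}\frac1\varepsilon\int_0^t(X_{s+\varepsilon}-X_s)^2\,ds,
\qquad
\int_0^th\,d^-X=\lim_{\varepsilon\downarrow0}\frac1\varepsilon\int_0^th_s(X_{s+\varepsilon}-X_s)\,ds .
$$
Both limits are in probability, and the first is uniform in $t$. The forward integral over $[0,1]$ may also be improper, that is, the limit of the integrals over $[0,t]$ as $t\uparrow1$. The proof covers both cases.

Let $\sigma:[0,1]\times C([-1,0])\to[c_1,c_2]$ be Borel, where $0<c_1\le c_2$. Call a process $X$ with paths in $\mathcal C$ a *$\sigma$-model* if
$$
[X]_t=\int_0^t\sigma^2(s,X_s(\cdot))\,X_s^2\,ds,\qquad 0\le t\le1 .
$$
It need not be a semimartingale. The hypotheses are as follows.

**(H1)** The equation $dY_t=\sigma(t,Y_t(\cdot))\,Y_t\,dW_t$, $Y_0=s_0$, has a strictly positive weak solution.

**(H2)** The price $S$ is a $\sigma$-model under $P$.

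**(H3)** $S$ has full support: $P(S\in U)>0$ for every nonempty open $U\subset\mathcal C$.

**(H4)** The strategy is $h_t=H(t,S_t(\cdot))$, where $H$ is Borel and $|H(t,\gamma)|\le C(1+\|\gamma\|^p)$ for some $C,p\ge0$. There is a continuous $V:\mathcal C\to\mathbb R$ such that, for every $\sigma$-model $X$,
$$
\int_0^1H(t,X_t(\cdot))\,d^-X_t\quad\text{exists and equals }V(X)\text{ a.s.}
$$

Hypothesis (H4) is Assumption 4.39 of [4], except that $\sigma$ and $H$ are assumed continuous there. As in [4], it is applied only to $X=S$ and $X=Y$. Positivity of $S$ is a standing assumption of [4, §4]; see also Remark 1.

For $r>0$ and $f\in C^1([0,1])$ with $f(0)=\log s_0$, define a *tube* $T$ and a constant $K$ by
$$
T=\{\eta\in\mathcal C:\|\log\eta-f\|<r\},
\qquad
K=\Big(\frac{\pi c_2}{2r}\Big)^2+\Big(\frac{\|f'\|}{c_1}+\frac{c_2}{2}\Big)^2 .
$$

**Theorem.** *Assume (H1)–(H4), and let $G=\int_0^1h\,d^-S$ be the gain of the strategy.*

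**(a)** *If $G\ge0$ a.s., then $G=0$ a.s.*

**(b)** *If $x\ge0$ is a constant and $x+G\ge0$ a.s., then for every tube*
$$
\inf_{T}\,(x+V)\le e^Kx .
$$

Part (a), applied to each strategy of a class $\mathcal A$, says that the market is $\mathcal A$-arbitrage free. This is the central theorem of [4], Theorem 4.43. Part (b) says that an investor who cannot end in debt cannot multiply the initial capital by more than $e^K$ throughout a tube.

## 2. Earlier proofs and what is new

The underlying idea is due to Bender, Sottinen and Valkeila [3]: continuity of the gain transfers absence of arbitrage between models with the same quadratic variation and the same support. The proof in [4] follows this plan. Alvarez, Ferrando and Olivares [1, Theorems 1 and 2] give an abstract transfer principle, in which full support of the reference model is a hypothesis. Schied and Voloshchenko [8] prove related pathwise results for delta-hedging strategies, using the Stroock–Varadhan support theorem [9].

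In the present theorem, full support of $Y$ is not a hypothesis, and this is the main difficulty. The argument given for it in [4] has a gap (Remark 2). The gap can be filled by the support theorem for non-degenerate Itô processes; see [9] and, for path-dependent coefficients, Pakkanen [6, §3.2].

The simplest complete proof I know of is that of [4] with this repair. The table compares it with the proof below.

| Task | Earlier proof | This proof |
|---|---|---|
| Show $V\ge0$ | Continuity and (H3) | The same |
| Show $E\,V(Y)=0$ | Identification of the regularized bracket and integral with Itô's [7]; Burkholder–Davis–Gundy and exponential estimates | A stopping bound and one orthogonality estimate |
| Deduce $V\equiv0$ | The support theorem, usually proved from Novikov's criterion, Girsanov's theorem, the Dambis–Dubins–Schwarz theorem and Brownian small-ball probabilities | One completed square, formula (1) |

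The contribution is this proof. It bounds the terminal wealth from below by an explicit bounded submartingale and takes expectations once. None of the named theorems in the middle column is used. Inequality (b), and the removal of continuity of $\sigma$ and $H$, need no additional argument.

Squared barrier functions are a classical tool for parabolic equations. Krylov [5, Lemma 3.4(i)], for instance, uses a polynomial one for martingales. The function $\cos^2$ is a variant for which the drift is absorbed by an exact square. I claim no novelty for the barrier method itself, or for lower bounds on tube probabilities, for which see [2].

## 3. Proof of the theorem

Let $Q$ be the probability under which $Y$ solves the equation in (H1), and let $E$ denote expectation under $Q$. Write $\sigma_t=\sigma(t,Y_t(\cdot))$. We use the following routine fact, which is proved from the definitions in §4.

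**Lemma.** *$V(Y)$ is integrable and $E\,V(Y)=0$.*

**Proof of (b).** The set $\{x+V<0\}$ is open. Since $V(S)=G$ a.s., it contains $S$ with probability zero, so by (H3) it is empty. Thus $x+V\ge0$ on $\mathcal C$, and $m:=\inf_T(x+V)\ge0$.

Put
$$
\lambda=\frac{\pi}{2r},\qquad Z_t=\lambda\big(\log Y_t-f(t)\big),\qquad N_t=e^{Kt}\cos^2Z_t .
$$
Then $Z_0=0$ and $dZ_t=\lambda(\sigma_t\,dW_t-b_t\,dt)$, where $b_t=f'(t)+\sigma_t^2/2$. We have $(\cos^2)'=-2\sin\cos$ and $\frac12(\cos^2)''=\sin^2-\cos^2$. Itô's formula therefore gives
$$
\begin{aligned}
e^{-Kt}\,dN_t={}&\Big[\Big(\lambda\sigma_t\sin Z_t+\frac{b_t}{\sigma_t}\cos Z_t\Big)^2
+\Big(K-\lambda^2\sigma_t^2-\frac{b_t^2}{\sigma_t^2}\Big)\cos^2Z_t\Big]\,dt\\
&-\lambda\sigma_t\sin(2Z_t)\,dW_t .
\end{aligned}
\tag{1}
$$
The drift is nonnegative by the choice of $K$, and the coefficient of $dW$ is bounded. Hence $EN_\tau\ge N_0=1$ for every stopping time $\tau\le1$.

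Let $\tau$ be the first time that $|Z|=\pi/2$, with $\tau=1$ if there is none. Then
$$
x+V(Y)\ \ge\ m\,e^{-K}N_\tau .
\tag{2}
$$
Indeed, if $Y\in T$, the left side is at least $m$ and the right side is at most $m$. If $Y\notin T$, then $|Z_\tau|=\pi/2$ and the right side is zero.

Taking expectations in (2) and using the Lemma gives $x\ge me^{-K}$. ∎

**Proof of (a).** Suppose that $V(\eta)>0$ for some $\eta\in\mathcal C$. By continuity, there is $r>0$ such that $V(\zeta)\ge V(\eta)/2$ whenever $\zeta\in\mathcal C$ and $\|\log\zeta-\log\eta\|<2r$. Choose a polynomial $f$ with $f(0)=\log s_0$ and $\|f-\log\eta\|<r$. The corresponding tube has $\inf_TV>0$, which contradicts (b) with $x=0$.

So $V\le0$ on $\mathcal C$, and $0\le G=V(S)\le0$ a.s. ∎

## 4. Proof of the lemma

Let $Y_*=\max_{t\le1}Y_t$. A reader who accepts, as [4] does, that regularized brackets and integrals agree with Itô's needs only Step 1 when $H$ is continuous. Steps 2–4 avoid that citation.

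**Step 1: $Y_*$ has all moments.** For $q\ge1$, Itô's formula gives
$$
d(Y_t^q)=q\sigma_tY_t^q\,dW_t+\tfrac12q(q-1)\sigma_t^2Y_t^q\,dt .
$$
So $e^{-q^2c_2^2t/2}Y_t^q$, stopped when $Y$ reaches a level $y>s_0$, is a bounded nonnegative supermartingale. Therefore
$$
Q(Y_*\ge y)\le e^{q^2c_2^2/2}(s_0/y)^q .
$$
Since $q$ is arbitrary, the claim follows. In particular, $Y$ is a square-integrable martingale. Its bracket $A_t=\int_0^{t\wedge1}\sigma_s^2Y_s^2\,ds$ satisfies $A_{s+\varepsilon}-A_s\le\varepsilon c_2^2Y_*^2$.

**Step 2: an orthogonality estimate.** Fix $\varepsilon>0$ and $t\le1$. Consider a jointly measurable family of Itô integrals
$$
\xi_s=\int_s^{s+\varepsilon}g_{s,u}\,dY_u,\qquad |g_{s,u}|\le\Gamma,
$$
where the random variable $\Gamma$ has all moments.

Each $\xi_s$ has mean zero, and Itô's isometry gives $E\xi_s^2\le\varepsilon c_2^2E[\Gamma^2Y_*^2]$. By Cauchy–Schwarz, the same bound holds for $|E\xi_s\xi_{s'}|$. Integrals over disjoint intervals are orthogonal, so $E\xi_s\xi_{s'}=0$ outside the strip $|s-s'|<\varepsilon$. This strip has area at most $2\varepsilon$ in $[0,1]^2$. By Fubini's theorem, $J=\varepsilon^{-1}\int_0^t\xi_s\,ds$ satisfies
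$$
EJ=0,\qquad EJ^2\le2c_2^2\,E[\Gamma^2Y_*^2].
\tag{3}
$$

**Step 3: $Y$ is a $\sigma$-model.** Take $g_{s,u}=2(Y_u-Y_s)$ and $\Gamma=2\max_{|u-s|\le\varepsilon}|Y_u-Y_s|\le2Y_*$. By Itô's formula,
$$
\xi_s=(Y_{s+\varepsilon}-Y_s)^2-(A_{s+\varepsilon}-A_s).
$$
As $\varepsilon\downarrow0$, the bound in (3) tends to zero by dominated convergence. Also $\varepsilon^{-1}\int_0^t(A_{s+\varepsilon}-A_s)\,ds\to A_t$, by continuity of $A$. Hence, for each $t$,
$$
\frac1\varepsilon\int_0^t(Y_{s+\varepsilon}-Y_s)^2\,ds\longrightarrow A_t\quad\text{in probability.}
$$
Both sides are nondecreasing in $t$ and $A$ is continuous, so comparison on finite grids makes the convergence uniform in probability. Thus $[Y]=A$, and (H4) applies to $Y$.

**Step 4: the gain has mean zero.** Take $g_{s,u}=H(s,Y_s(\cdot))$ and $\Gamma=C(1+Y_*^p)$. Then
$$
J=\frac1\varepsilon\int_0^tH(s,Y_s(\cdot))\,(Y_{s+\varepsilon}-Y_s)\,ds ,
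$$
and (3) gives $EJ=0$ and $EJ^2\le M$, with $M<\infty$ independent of $\varepsilon$ and $t$. Both properties pass to limits in probability, the first by uniform integrability and the second by Fatou's lemma.

Let $\varepsilon\downarrow0$, and then let $t\uparrow1$ if the integral is improper. By (H4) the limit is $V(Y)$. So $V(Y)$ is square-integrable and has mean zero. ∎

## 5. Two remarks on the original formulation

Neither remark is used in the proof.

**Remark 1 (the meaning of full support).** Read literally, Definition 4.37 of [4] asks that every *real* continuous path starting at $s_0$ lie in the support. No positive process satisfies this. Proposition 4.38(4) of [4] asserts the condition for exponentials, which shows that (H3) is what is meant.

One cannot instead keep the literal definition and drop positivity of $S$, because the theorem then fails. Take $s_0=1$, $\sigma\equiv1$, independent Brownian motions $W$ and $B$, and
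$$
S_t=e^{W_t-t/2}\Big(1+\int_0^tB_s\,ds\Big).
$$
Then $d[S]_t=S_t^2\,dt$. The second factor has full support among real paths starting at $1$. Conditioning on $W$ shows that $S$ does too.

The function $u(t,y)=e^{3(1-t)}\max(-y,0)^3$ is $C^{1,2}$ and solves $\partial_tu+\frac12y^2\partial_y^2u=0$. By Itô's formula for finite quadratic variation processes [7],
$$
\int_0^1\partial_yu(t,X_t)\,d^-X_t=u(1,X_1)-u(0,X_0)
\qquad\text{whenever } d[X]_t=X_t^2\,dt .
$$
So the strategy $\partial_yu(t,S_t)$ satisfies Assumption 4.39 of [4]. Its gain is $\max(-S_1,0)^3$, so it is an arbitrage.

**Remark 2 (the support step in [4]).** The proof in [4] invokes Proposition 4.38(1) there. That proposition claims full support for every local martingale whose volatility is bounded below by a positive constant. This is false without a further assumption.

Let $L=\int v\,dW$, where $v_t=(1-t)^{-1/2}$ until $|L|$ first reaches $1$, and $v_t=1$ afterwards. The level is reached before time $1$ a.s., because $\int_0^t(1-s)^{-1/2}\,dW_s$ is Gaussian with variance tending to infinity as $t\uparrow1$. So $v\ge1$, but $\|L\|\ge1$ a.s., and the zero path is not in the support. In §3, both bounds on the volatility enter explicitly through $K$.
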